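# Frustrated magnets in infinite dimensions: crystallization, dynamical arrest and entropy crisis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study classical Heisenberg spins on the hypercubic lattice of dimension $d\to\infty$, with an exchange matrix that is a polynomial of the adjacency matrix. Mauri and Katsnelson found a dynamical glass transition numerically in one such model, assuming that the paramagnet can be supercooled. We show that every isotropic model of the class has a discontinuous dynamical transition at $T_g$, a Kauzmann point at $T_K$, and a first-order transition to a collinear crystal at $T_m$, and that always $0<T_K<T_g<T_m$. Supercooling is therefore necessary whatever the exchange constants. Single-ion anisotropy can remove this obstruction: we give a disorder-free easy-axis model with $T_g>T_m$, which vitrifies in its stable paramagnetic phase.

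## I. Introduction

Frustration can produce glassy behavior without quenched disorder. This has been predicted for stripe-forming systems [1,2], and proposed as the explanation of slow magnetic dynamics in neodymium [3]. A disorder-free system, however, usually has a crystalline phase too. In the sine model [4], the three-spin ferromagnet [5] and the vector models of Ref. [6], the glass is studied on a supercooled branch. It is natural to ask when this is unavoidable.

Lattice models in infinite dimensions allow the question to be answered. Lopatin and Ioffe [7] introduced one with binary variables, and found dynamical and static glass transitions with replicas. Mauri and Katsnelson [8] derived the paramagnetic statics and the Langevin dynamics for Heisenberg spins. For one interaction, equivalent to the fcc antiferromagnet with $J_1=2J_2$, they solved the glass equations numerically and obtained $T_g\simeq0.0103|J|$. They left open the existence of an ideal glass transition. They also regarded order by disorder as likely, in analogy with three dimensions [9,10], but did not analyze ordered states.

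In this work we treat all finite-range isotropic interactions of the class at once. The main result is

$$0<T_K<T_g<T_m .\tag{1}$$

We then show that the last inequality can be reversed by an easy-axis anisotropy.

As in Refs. [7,8], the $d=\infty$ equations rest on power counting in $1/d$, and "stable" means that no state described by these equations has a lower free energy. The inequalities drawn from the equations are proved. Appendix C gives a further bound which needs no power counting. Apart from the value of $T_g$ quoted above, all numbers are evaluations of explicit formulas.

The article is organized as follows. Section II defines the model. Section III minimizes the free energy over inhomogeneous states. Section IV establishes the two glass transitions, and Sec. V compares them with melting. Section VI applies the results to the fcc antiferromagnet, and Sec. VII concludes.

### A. Notations

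We set $k_B=1$ and $\beta=1/T$. Brackets $\langle\cdot\rangle$ denote an average over a standard Gaussian variable $\varepsilon$, and $\mathbb E$ denotes other averages. The trace tr runs over spin indices, and Tr over spin and site indices.

## II. Model

We consider $N$ unit vectors $\mathbf S_i$ with

$$H=-\frac12\sum_{ij}J_{ij}\,\mathbf S_i\cdot\mathbf S_j+\sum_iV(\mathbf S_i),\qquad \hat J=f(\hat t/\sqrt{2d}).\tag{2}$$

Here $\hat t$ is the adjacency matrix and $V$ is even. The function $f$ is any nonconstant polynomial bounded from above, with maximum $f_{\max}$ and $\langle f\rangle=0$. We call the model isotropic if $V=0$. The eigenvalues of $\hat t/\sqrt{2d}$ are $\varepsilon_{\mathbf k}=\sqrt{2/d}\sum_a\cos k_a$, and their density becomes Gaussian for $d\to\infty$.

Let $A(\varepsilon)=\beta[f_{\max}-f(\varepsilon)]\ge0$, and let $\hat A$ be the corresponding matrix. Since $\langle1/A\rangle=\infty$, the relations

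$$\Big\langle\frac1{z+A}\Big\rangle=\frac1u,\qquad g(u)=u-z(u),\qquad n(u)=\frac{g(u)}u=\Big\langle\frac A{z+A}\Big\rangle\tag{3}$$

define $z(u)>0$, $g$ and $n$ for every $u>0$. We also need

$$W(\chi)=\frac12\int_{1/\chi}^\infty n(u)\frac{du}u=\frac12\big[\langle\ln(z+A)\rangle+\ln\chi+n\big]_{u=1/\chi}.\tag{4}$$

These functions have three properties.

(a) $g$ is concave, with $g(0)=0$, $0<g'<1$ and $g\le\langle A\rangle=\beta f_{\max}$.

(b) $1/n$ is a concave function of $z$.

(c) $n$ depends only on $\beta/u$, and increases with it from 0 to 1.

Indeed, $u$ is the harmonic mean of $z+A$ and $1/n$ is the harmonic mean of $1+z/A$. A harmonic mean of affine functions is concave, and $du/dz>1$ by the Cauchy–Schwarz inequality. Property (c) follows by rescaling $z$ with $\beta$.

## III. Static properties

### A. Free energy of an inhomogeneous state

Consider a pure state with single-site distributions $\mu_i$, magnetizations $\mathbf m_i$ and $3\times3$ covariances $\chi_i$. Let $D(\mu)$ be the relative entropy of $\mu$ with respect to the normalized weight $\rho\propto e^{-\beta V}$. For $d\to\infty$ the quantity $\Phi=-\beta F$, measured from its value for independent spins, is

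$$\Phi=\frac{N\beta f_{\max}}2-\sum_iD(\mu_i)-\frac12\sum_{ij}A_{ij}\,\mathbf m_i\cdot\mathbf m_j-\mathcal W,\tag{5}$$

$$\mathcal W=\frac12\max_{\Lambda}\Big\{{\rm Tr}\ln(\hat\Lambda+\hat A)+\sum_i\big[\ln\det\chi_i+3-{\rm tr}\,\Lambda_i\chi_i\big]\Big\},\tag{6}$$

where $\hat\Lambda$ is site-diagonal. This is the adaptive Thouless–Anderson–Palmer functional [11], related to the locator construction of Ref. [7].

To derive it, we replace $\hat A$ by $s\hat A$ and hold the $\mu_i$ fixed with local potentials [12]. The derivative of the last two terms of Eq. (5) must then equal $-\frac12{\rm Tr}\,\hat A(\hat C+\mathbf{mm}^T)$, where $\hat C$ is the connected correlation.

At Manhattan distance $\ell$, both $A_{ij}$ and $C_{ij}$ are $O(d^{-\ell/2})$. A one-particle-irreducible diagram joining the two sites contains two independent paths, and is $O(d^{-\ell})$. There are $O(d^\ell)$ such sites, so these diagrams change the energy per site by $O(d^{-1/2})$. This counting [13] uses neither translation nor spin-reversal symmetry.

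The self-energy is thus local: $\hat C^{-1}=\hat\Lambda+s\hat A$, with $\Lambda_i$ fixed by $C_{ii}=\chi_i$. This condition is the stationarity condition in Eq. (6). Hence $d\mathcal W/ds=\frac12{\rm Tr}\,\hat A\hat C$, as required, and $\mathcal W=0$ at $s=0$.

### B. Minimum of the free energy

The optimization over all periodic and amorphous states reduces to a single-site problem:

$$\max_{\{\mu_i\}}\frac\Phi N=\frac{\beta f_{\max}}2+\max_\mu\phi(\mu),\qquad\phi(\mu)=-D(\mu)-{\rm tr}\,W(\chi).\tag{7}$$

For the upper bound, we choose $\Lambda_i=z(\chi_i^{-1})$ in Eq. (6). The diagonal elements of $e^{-s\hat A}$ all equal $\langle e^{-sA}\rangle$. The Golden–Thompson inequality ${\rm Tr}\,e^{X+Y}\le{\rm Tr}\,e^Xe^Y$ [14] therefore gives

$${\rm Tr}\,e^{-s(\hat\Lambda+\hat A)}\le\sum_i{\rm tr}\,\big\langle e^{-s(\Lambda_i+A)}\big\rangle .$$

Inserting this in $\ln x=\int_0^\infty(e^{-s}-e^{-sx})\,ds/s$, we find ${\rm Tr}\ln(\hat\Lambda+\hat A)\ge\sum_i{\rm tr}\langle\ln(\Lambda_i+A)\rangle$. By Eq. (4), $\mathcal W\ge\sum_i{\rm tr}\,W(\chi_i)$. Since $\hat A\ge0$, this proves the bound.

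The bound is attained by $\mu_i(\mathbf S)=\mu(\sigma_i\mathbf S)$, with $\sigma_i=(-1)^{x_1+\dots+x_j}$ and $x_a$ the coordinates of site $i$. All $\chi_i$ are then equal, so $\mathcal W=N\,{\rm tr}\,W(\chi)$. The pattern $\sigma_i$ has $\varepsilon_{\mathbf k}=\sqrt{2/d}\,(d-2j)$. Choosing $j$ to approach a maximum of $f$ makes the term $A_{ij}\mathbf m_i\cdot\mathbf m_j$ negligible.

A maximizer with $\mathbf m\ne0$ is thus a collinear crystal. We define $T_m$ as the highest temperature at which one exists. The selection of collinear states is familiar from harmonic theory [15]; Eq. (7) holds at every temperature.

### C. First-order transition

Write $\mu=(1+\tau)\mu_s$, with $\mu_s$ even and $\tau$ odd under $\mathbf S\to-\mathbf S$. Let $c=\chi+\mathbf{mm}^T$ and $t=\mathbf m\cdot c^{-1}\mathbf m$, so that $\det\chi=(1-t)\det c$. Then

$$D(\mu)=D(\mu_s)+\mathbb E_{\mu_s}[(1+\tau)\ln(1+\tau)]\ge D(\mu_s)+\tfrac12\mathbb E_{\mu_s}\tau^2\ge D(\mu_s)+\tfrac t2.\tag{8}$$

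The last step is Bessel's inequality, because $\mathbf m=\mathbb E_{\mu_s}[\tau\mathbf S]$.

We now take $V=0$. The uniform distribution gives $\phi_0=-3W(1/3)$, which is the paramagnetic free energy of Ref. [8]. The density $(\det c)^{-1/2}(\mathbf S\cdot c^{-1}\mathbf S)^{-3/2}$ is normalized with respect to $\rho$. Positivity of the relative entropy to this density, followed by Jensen's inequality, gives $D(\mu_s)\ge Q_c\equiv-\frac12\ln\det3c\ge0$.

Moreover $W$ is convex in $\ln\chi$, with slope $n_0/2$ at $\chi=1/3$, where $n_0=n(3)<1$. Therefore

$$\phi(\mu)-\phi_0\le-(1-n_0)Q_c-\frac t2-\frac{n_0}2\ln(1-t).\tag{9}$$

A nonuniform $\mu$ can thus compete with the paramagnet only if $t>1-n_0$. This excludes both a purely quadrupolar phase and a continuous onset of magnetization. At high temperature it excludes any order, since $\phi-\phi_0\le3W(1/3)-t/2$, and $W(1/3)$ and $n_0$ tend to zero.

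Finally, $n(1/\chi)=\chi g(1/\chi)$ is concave and increasing in $\chi$. The eigenvalues $\chi_\alpha$ sum to $1-m^2$, so for $\mathbf m\neq0$

$$\frac{\partial(\phi-\phi_0)}{\partial\ln\beta}=\frac12\Big[3n_0-\sum_\alpha n(1/\chi_\alpha)\Big]>0.\tag{10}$$

The crystal is therefore stable at all $T<T_m$, and the paramagnet at all $T>T_m$. The magnetization jumps at $T_m$, and Eq. (10) shows that the latent heat is positive.

## IV. Glass transition

In this section $V=0$. We use the long-time limit of the equilibrium dynamics derived in Secs. V and VI of Ref. [8]. In a metastable state each spin has the distribution $\mu_i\propto e^{\mathbf h_i\cdot\mathbf S}$. The frozen field is $\mathbf h=r\mathbf S_0+\sqrt r\,\boldsymbol\zeta$, with $\mathbf S_0$ uniform on the sphere and $\boldsymbol\zeta$ a standard Gaussian vector. (In the notation of Ref. [8], $r=\beta^2L_2$.)

Let $\Delta(r)=\mathbb E\,{\rm tr}\,\chi_i$. The Edwards–Anderson parameter is $q_{\rm EA}=(1-\Delta)/3$, and the self-consistency conditions read

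$$r=\Psi(r)\equiv g(u_1)-g(3),\qquad u_1=3/\Delta(r).\tag{11}$$

The temperature $T_g$ is the highest one at which Eq. (11) has a solution $r>0$.

The function $\Delta$ is the minimal mean-square error in estimating $\mathbf S_0$ from $\mathbf h$. It decreases with $r$, and $\Delta'(0)=-1/3$. The best linear estimator gives $\Delta\le3/(3+r)$.

Equation (11) states that the chord of $g$ between $3$ and $u_1$ has slope $\kappa(r)=r\Delta/[3(1-\Delta)]$, a function which does not depend on the interaction. Appendix A shows that $\Delta<2/r$ and

$$\kappa(r)\ge\kappa_*(r)\equiv\frac23+\frac{r+3}{r^2+4r+9}.\tag{12}$$

### A. Existence of the dynamical transition

By (a), the slope of the chord is at most $n_0$. A solution therefore requires $n_0>2/3$, and thus $T<f_{\max}/2$. Equivalently, the energy per spin of the paramagnet above the ground state, $\frac32n_0T$, must exceed $T$.

For $T\to0$, property (c) gives $\Psi(r)\to3/\Delta-3$. This limit is at least $r$, and is strictly larger for $r\ge6$. Since $\Psi$ is bounded at any fixed $T$, a solution exists at all sufficiently low temperatures. Hence $T_g>0$.

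Finally, $\Psi'(0)=g'(3)<1$. In any compact range of positive temperatures, the nonzero solutions are thus confined to a compact interval $0<r_-\le r\le r_+$. In particular, $q_{\rm EA}$ jumps at $T_g$.

### B. Configurational entropy

The complexity $\Sigma$ is the entropy per site of the paramagnet minus that of a typical metastable state [16]. By Eqs. (5) and (6), the entropy of a state is

$$-\sum_iD(\mu_i)-\frac12\Big[{\rm Tr}\ln(\hat\Lambda+\hat A)+\sum_i\ln\det\chi_i\Big].$$

The average of $D(\mu_i)$ is the mutual information between $\mathbf S_0$ and $\mathbf h$, which equals $I(r)=\frac12\int_0^r\Delta(s)\,ds$ [17].

In the states of Ref. [8] the reaction term is site-independent: $\Lambda_i=\chi_i^{-1}-g(u_1)$. The $\chi_i$ are uncorrelated at leading order, so the coherent-potential approximation is exact [18]. Its self-consistency condition is $\mathbb E\chi_i=1/u_1$, and it gives

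$${\rm Tr}\ln(\hat\Lambda+\hat A)=3N\langle\ln(z(u_1)+A)\rangle+\sum_i\ln\det\Big[1+\frac{\Lambda_i-z(u_1)}{u_1}\Big].$$

The last bracket equals $\chi_i^{-1}/u_1$. The paramagnet corresponds to $r=0$, so

$$\Sigma=I(r)+\frac32\ln\Delta+\frac32\Big\langle\ln\frac{z(u_1)+A}{z(3)+A}\Big\rangle.\tag{13}$$

The right side vanishes at $r=0$ and has derivative $\frac12\Delta(1-\Psi')$. Integrating by parts, we see that on solutions of Eq. (11) it coincides with

$$U(r)=\frac12\int_0^r|\Delta'(s)|\,[s-\Psi(s)]\,ds,\tag{14}$$

which plays the role of a Franz–Parisi potential [19]. Its stationary points are the solutions of Eq. (11).

At $T_g$ we have $s\ge\Psi(s)$ for all $s$, strictly so for small $s>0$. Thus $U>0$ on $[r_-,r_+]$, and this persists slightly below $T_g$. For $T\to0$, instead, the limit of $\Psi$ found above gives $U(7)<0$. The minimum of $U$ is then a solution with $\Sigma<0$.

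Let $T_K$ be the supremum of the temperatures at which $\min U<0$. We have shown that $0<T_K<T_g$. By compactness, a solution with $r>0$ and $\Sigma=0$ exists at $T_K$.

## V. Competition between the glass and the crystal

### A. Isotropic models

We now show that whenever Eq. (11) has a solution $r>0$, some $\mu$ satisfies $\phi(\mu)>\phi_0$. Applied at $T_g$, this gives $T_g<T_m$ and completes Eq. (1). The idea is that a glass solution forces $n(u)$ to be large over a range of $u$, and $n$ also measures the free energy gained by ordering.

Fix any positive $\kappa\le\kappa_*(r)$. Since $g$ is concave and bounded, there is a point $w\ge u_1$ with $g(w)-g(3)=\kappa(w-3)$. The left side is at least $r$, so

$$w/3\ge v\equiv1+r/(3\kappa).$$

By (a) we can write $n_0=\kappa+\theta(1-\kappa)$, with $0\le\theta<1$. We claim that for all $u\ge3$

$$n(u)\ge\kappa+\theta\Big[\frac{3(1-\kappa)}u-\frac{\max(u-w,0)}w\Big].\tag{15}$$

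For $u\le w$ this says that $g$ lies above its chord. For $u>w$ we use (b). We have

$$n_0-n(w)=\theta(1-\kappa)(w-3)/w,\qquad z(w)-z(3)=(1-\kappa)(w-3).$$

Extrapolating the concave function $1/n$ linearly in $z$ gives

$$\frac1{n(u)}-\frac1{n(w)}\le\frac{\theta\,[z(u)-z(w)]}{w\,n_0\,n(w)}.$$

Since $z(u)-z(w)\le u-w$ and $n(u)\le n_0$, it follows that $n(w)-n(u)\le\theta(u-w)/w$. Together with $n(w)=\kappa+3\theta(1-\kappa)/w$, this proves Eq. (15).

Take an axially symmetric $\mu$ whose covariance has eigenvalues $1/(3v_\perp)$, $1/(3v_\perp)$ and $1/(3v_\parallel)$, with $1\le v_\perp\le v$ and $v_\parallel\ge1$. By Eq. (4),

$$\phi-\phi_0=-D+\frac12\sum_\alpha\int_3^{1/\chi_\alpha}n(u)\,\frac{du}u .$$

Inserting Eq. (15), and using $\sum_\alpha(1-3\chi_\alpha)=3m^2$, we obtain

$$\phi-\phi_0\ge\kappa Q-D+\frac\theta2\big[3(1-\kappa)m^2-\psi(v_\parallel/v)\big].\tag{16}$$

Here $Q=\ln v_\perp+\frac12\ln v_\parallel$, while $\psi(y)=y-1-\ln y$ for $y\ge1$ and $\psi=0$ otherwise. The interaction now enters only through $\theta\geq0$. It is therefore enough that

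$$\kappa>D/Q,\qquad\psi(v_\parallel/v)\le3(1-\kappa)m^2,\qquad v_\perp\le v.\tag{17}$$

Appendix B gives, for every $r>0$, a value of $\kappa$ and a distribution $\mu$ satisfying these conditions.

### B. A glass transition without supercooling

Consider now

$$f(x)=-|J|\,(x^{12}-10395),\qquad V=-K(S^z)^2,\qquad T_*=216|J|.\tag{18}$$

We show that $T_m<T_*\le T_g$ for all sufficiently large finite $K$. At $T_*$ we have $A=\varepsilon^{12}/216$. The constraints imposed by the exchange are then very stiff, but act on a small fraction of the modes.

**Absence of crystalline order.** We use $y/(1+y)\le(2^{2/3}/3)\,y^{1/3}$ and $\langle A^{1/3}\rangle=1/2$. They give $\langle A/(z+A)\rangle\le0.2646\,z^{-1/3}$, which is less than $0.3$ at $z=0.7$. Hence $z(1)>0.7$. Since $z/u=1-n$ increases with $u$, for all $u\ge1$

$$z(u)>0.7u,\qquad n(u)<0.3\,u^{-1/3}.$$

The eigenvalues of $c$ and $\chi=c-\mathbf{mm}^T$ interlace. The intervals $(\chi_\alpha,c_\alpha)$ are therefore disjoint subsets of $(0,1]$, of total logarithmic length $-\ln(1-t)$. Because $n(1/\chi)$ increases with $\chi$,

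$${\rm tr}\,W(c)-{\rm tr}\,W(\chi)\le W(1)-W(1-t)\le0.45\big[1-(1-t)^{1/3}\big]\le0.45\,t.$$

With Eq. (8), this gives $\phi(\mu)\le\phi(\mu_s)-0.05\,t$. Every maximizer thus has $\mathbf m=0$. The conclusion holds at higher temperatures by (c), and slightly below $T_*$ by continuity. Hence $T_m<T_*$ for every $K$.

**The paramagnet.** A maximizer satisfies $\mu\propto\rho\,\exp[-\frac12\mathbf S\cdot g(c^{-1})\mathbf S]$, which is the paramagnetic equation of Ref. [8]. The map $c\mapsto g(c^{-1})$ is bounded and Lipschitz, because

$$u^2g'(u)\le(u/z)^4\,{\rm Var}A\le{\rm Var}A/0.7^4 .$$

The response of $c$ to a bounded quadratic potential is $O(1/K)$. For large $K$ the equation is therefore a contraction, and its solution is unique and axially symmetric. As $K\to\infty$, $S^z$ becomes an Ising variable.

**Dynamical arrest.** We look for a frozen field along $z$, of the form $h=rS_0^z+\sqrt r\,\zeta$, with $\mathbf S_0$ drawn from the paramagnet. The transverse glass equations of Ref. [8] hold by symmetry. The remaining one is

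$$r=g(1/\Delta_z(r))-g(1/c^{zz}),\tag{19}$$

where $\Delta_z$ is the mean variance of $S^z$ given $h$. In the Ising limit, $\Delta_z=e^{-r/2}\,\mathbb E\,{\rm sech}(\sqrt r\,\zeta)\le e^{-r/2}$. For large $K$ we thus have $\Delta_z(30)<10^{-6}$ and $g(1/c^{zz})<2$.

By $z<u$ and the Cauchy–Schwarz inequality,

$$g(u)\ge\Big\langle\frac A{1+A/u}\Big\rangle\ge\frac{\langle A\rangle}{1+\langle A^2\rangle/(u\langle A\rangle)}.$$

Here $\langle A\rangle=48.125$ and $\langle A^2\rangle/\langle A\rangle<1.5\times10^5$, so $g(10^6)>41$. The right side of Eq. (19) exceeds 39 at $r=30$, and it is bounded. A solution with $r>30$ therefore exists at $T_*$: the dynamics is arrested while the paramagnet is still the stable phase.

## VI. Application: the infinite-dimensional fcc antiferromagnet

For $f(x)=-|J|(x^2-1)$ and $V=0$, all functions can be expressed through $M(y)=e^{y^2/2}\int_y^\infty e^{-s^2/2}ds$. In units $|J|=1$, and with $z=\beta y^2$,

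$$\frac\beta u=\frac{M(y)}y,\qquad n=1-yM(y),\qquad\langle\ln(y^2+\varepsilon^2)\rangle=-\gamma_E-\ln2+2\int_0^yM,$$

where $\gamma_E$ is Euler's constant.

At $\beta=30$, the distribution of Appendix B with $p=8$ gives $\phi=-3.205$, against $\phi_0=-3.263$. Hence $T_m>|J|/30$.

For the entropy crisis, Eq. (11) can be solved for $\beta$ at given $r$:

| $r$ | $\Delta$ | $I$ | $\beta$ | $\Sigma$ |
|---|---|---|---|---|
| 14 | 0.1372 | 2.369 | 108.7 | $+0.007$ |
| 16 | 0.1208 | 2.498 | 115.3 | $-0.007$ |

The three temperatures are thus

$$T_K\simeq0.0089|J|,\qquad T_g\simeq0.0103|J|,\qquad T_m>0.033|J|,$$

with $T_g$ taken from Ref. [8]. The glass of that work lies below one third of the melting temperature.

Appendix C confirms its metastability directly. For every $T\le|J|/64$, a range which includes $T_g$, the true free energy at large $d$ lies strictly below the paramagnetic one.

## VII. Conclusions

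Disorder-free vitrification occurs in every isotropic Heisenberg magnet of the class (2). It is always discontinuous, and is always followed by an entropy crisis at positive temperature. Both phenomena take place below a first-order transition to a collinear crystal, and no choice of the exchange constants changes this order.

With an easy axis, dynamical arrest can instead occur in the stable paramagnet. The entropy crisis cannot precede melting even then, because by Eq. (7) no amorphous state improves on the best homogeneous one. We have not treated anisotropic exchange, nor the stability of the glass below $T_K$.

## Appendix A: Bound on the single-site problem

Let $Y$ be a centered Gaussian variable of variance $r$, and set $x=r/2$. Integrating over the direction of $\mathbf h$ gives [8]

$$r\Delta=e^{-x}\,\mathbb E\big\{Y\sinh Y\,[1-(\coth Y-1/Y)^2]\big\}.$$

The quantity in braces equals $2\cosh Y-\sinh Y/Y-Y/\sinh Y$. Hence

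$$r\Delta=2-e^{-x}(F+G),\qquad F=\sum_{j\ge0}\frac{x^j}{j!\,(2j+1)},\qquad G=\mathbb E\frac Y{\sinh Y}.$$

In particular $\Delta<2/r$.

The product $Y/\sinh Y=\prod_j(1+Y^2/\pi^2j^2)^{-1}$ is a positive mixture of functions $e^{-aY^2}$. So $G$ is a positive mixture of functions $(1+4ax)^{-1/2}$, each of which is the average over $\alpha$ of $(1+4ax\sin^2\alpha)^{-1}$. Thus $G=\mathbb E(1+xX)^{-1}$ for some random variable $X\ge0$.

The expansion $G=1-x/3+7x^2/30+\dots$ identifies the first two moments of $X$. The Cauchy–Schwarz inequality gives $1-G\ge x(\mathbb EX)^2/(\mathbb EX+x\,\mathbb EX^2)$, that is,

$$G\le\frac{30+11x}{30+21x}.$$

Equation (12) is equivalent to $\Delta\ge3\kappa_*/(r+3\kappa_*)$. With $P=8x^3+24x^2+40x+27$, this reads

$$R(x)\equiv(4x^2+26x+54)\,e^x-PF\ \ge\ PG.$$

The coefficient of $x^j/j!$ in $R$ is

$$12j+25-\frac{15}{2j-5}-\frac{18}{2j-3}-\frac{20}{2j-1}-\frac{27}{2j+1}.$$

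It equals $27$, $31$, $509/15$ and $225/7$ for $j=0,\dots,3$, and increases thereafter. Keeping these four terms, we find

$$(30+21x)R-(30+11x)P\ge\tfrac{911}{70}x^3+\tfrac{49}2x^4\ge0,$$

which proves Eq. (12).

## Appendix B: Trial distributions

Let $\vartheta$ be the polar angle of the spin.

**Case $r\le0.95$.** Set $s=r/0.95$ and take $\mu\propto1+\sqrt s\cos\vartheta$. Then $m^2=s/9$, $v_\perp=1$ and $v_\parallel=(1-s/3)^{-1}$, and

$$Q=\sum_{j\ge1}\frac{s^j}{2j\,3^j},\qquad D=\sum_{j\ge1}\frac{s^j}{2j\,(4j^2-1)}.$$

We choose $\kappa=1-0.046s$. This is allowed, because $(1-\kappa_*)/r$ increases on $[0,1]$ and $1-\kappa_*(0.95)<0.046$.

The coefficients of $Q-D$ vanish for $j=1$ and are negative for $j\ge4$. Hence $(Q-D)/s^2$ is concave on $[0,1]$. Its endpoint values are $1/90$ and $\frac12\ln\frac32-\ln2+\frac12>0.0095$. By convexity, $Q\le0.203s$. It follows that

$$\kappa Q-D\ge(0.0095-0.046\times0.203)\,s^2>0.$$

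Next, $v\ge1+0.3166s$ gives $v/v_\parallel\ge1-0.123s$, so that $v_\parallel/v-1\le0.141s$. Therefore $\psi\le0.01s^2$, whereas $3(1-\kappa)m^2>0.015s^2$. All of conditions (17) hold.

**Case $r\ge0.95$.** We take $\mu\propto(1+\cos\vartheta)^p$, for which

$$m=\frac p{p+2},\qquad D=\ln(p+1)-\frac p{p+1},$$

$$v_\perp=\frac{(p+2)(p+3)}{6(p+1)},\qquad v_\parallel=\frac{(p+2)^2(p+3)}{12(p+1)}.$$

Since $\kappa_*$ decreases with $r$ and $v$ increases, it suffices to check $\kappa\le\kappa_*$ at the right end of each interval below, and conditions (17) at the left end.

| $r$ | $\kappa_*$ (right end) | $\kappa$ | $p$ | $D/Q$ | $v_\perp$ | $v$ (left end) | $\psi(v_\parallel/v)$ | $3(1-\kappa)m^2$ |
|---|---|---|---|---|---|---|---|---|
| $[0.95,2]$ | 0.9048 | 0.9 | 3/2 | 0.8960 | 1.05 | 1.352 | 0.0523 | 0.0551 |
| $[2,5]$ | 0.8148 | 0.81 | 3 | 0.8025 | 1.25 | 1.823 | 0.175 | 0.205 |
| $[5,15]$ | 0.7279 | 0.727 | 6 | 0.7251 | 1.714 | 3.293 | 0.349 | 0.461 |
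| $[15,\infty)$ | 2/3 | 2/3 | 13 | 0.6624 | 2.857 | 8.5 | 0.596 | 0.751 |

The conditions hold in every row.

## Appendix C: Variational bound on the true free energy

Let $V=0$ and $0<\eta<1$, and let $Z$ be the partition function with normalized spin measures. Taking $N\to\infty$ and then $d\to\infty$, we prove

$$\liminf\frac{\ln Z}N-\frac{\beta f_{\max}}2\ \ge\ \ln\eta+1-\eta-2W(2\eta)-2\eta^2\langle A\rangle.\tag{C1}$$

We use the Gibbs variational principle. Let $\boldsymbol\varphi_i\in\mathbb R^2$ be a Gaussian field with independent components. Its covariance $\hat\Gamma$ is proportional to $(z+\hat A)^{-1}$, with $\Gamma_{ii}=1$. We give $\mathbf S_i$ the azimuth of $\boldsymbol\varphi_i$ and the polar angle defined by $\cos^2(\vartheta_i/2)=e^{-\eta\varphi_i^2/2}$. We then multiply $S_i^z$ by the sign $\sigma_i$ of Sec. III B.

Up to this reflection, the marginals are those of Appendix B with $p+1=1/\eta$. The map is local and one-to-one, so the entropy is $-ND+\ln\det\hat\Gamma$, with $D=-\ln\eta-1+\eta$.

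Set $\xi=(\mathbb E\,S^x\varphi^x)^2$. The Hermite expansion gives

$$\mathbb E\,\mathbf S_i\cdot\mathbf S_j=\sigma_i\sigma_jm^2+2\xi\,\Gamma_{ij}+R_{ij},$$

with $R_{ii}=1-m^2-2\xi$ and $|R_{ij}|\le\Gamma_{ij}^2$. The sum $\sum_j\Gamma_{ij}^2$ is bounded, and $\max_{j\ne i}|A_{ij}|\to0$. The off-diagonal $R_{ij}$ therefore do not contribute to the energy, and neither does the term in $\sigma_i\sigma_j$. Choosing $z=z(1/\xi)$, we obtain the lower bound

$$-D-2W(\xi)-\tfrac12\langle A\rangle(1-m^2-2\xi).$$

Now $\xi\le1/(3v_\perp)\le2\eta$. The inequality $1-e^{-a}\ge ae^{-a/2}$, inserted in $\sqrt\xi=\frac12\mathbb E\,|\boldsymbol\varphi|\sin\vartheta$, gives $\xi\ge2\eta(1+3\eta/4)^{-4}$. Since $1-m^2=4\eta(1+\eta)^{-2}$, we get $1-m^2-2\xi\le4\eta^2$. This proves Eq. (C1).

Let $\eta\propto\beta^{-1/2}$. The difference between the right side of Eq. (C1) and $\phi_0$ then has a derivative with respect to $\ln\beta$ of at least $\frac32n_0-1$. It diverges as $T\to0$ for every $f$.

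For the fcc model at $\beta|J|=64$ and $\eta=1/20$, the right side of Eq. (C1) is $-4.166$, while $\phi_0=-4.290$ and $n_0=0.93$. The difference is positive, and it grows on further cooling.
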